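\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,times,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ep}{\varepsilon}
\newcommand{\sg}{\operatorname{sign}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}

\title{Torus-equivariant stable complex structures on homogeneous spaces and their toric genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G/H$ be a compact homogeneous space with $G$ and $H$ connected and of equal rank, and let $T$ be a maximal torus. Buchstaber and Terzi\'c computed the universal toric genus of the $G$-invariant almost complex structures on $G/H$. We compute it for every $T$-equivariant stable complex structure, by solving the congruences between the weights at the fixed points for all $G$ and $H$. Their formula turns out to hold for all $T$-invariant almost complex structures. For stable complex structures it holds after a twist by a character of the Weyl group, apart from explicit families for the unitary and symplectic groups. Every solution of the congruences is realized after a representation is added to the tangent bundle. The trivial representation suffices if $H$ has no short roots or $G$ has rank two, but not in general. As an application we count the weight systems on flag and Grassmann manifolds.
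\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact connected Lie group, $H$ a closed connected subgroup of maximal rank, and $T\subset H$ a maximal torus. The torus acts on $G/H$ with finitely many fixed points, indexed by the quotient $W/W_H$ of the Weyl groups. By the localization formula of Buchstaber, Panov and Ray~\cite{BPR}, the universal toric genus of a $T$-equivariant stable complex structure depends only on the weights and signs at these points. The difficulty is to know the weights. The action determines each of them only up to sign, and one has to understand how the choices at different points are related.

Buchstaber and Terzi\'c~\cite{BT1} settled this for the $G$-invariant almost complex structures, which had been described by Borel and Hirzebruch~\cite{BH}. If $\Lambda$ is the set of roots of such a structure, then the weights at the point $w$ form the set $w\Lambda$, and
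\begin{equation}\label{BT}
\Phi(G/H)=\sum_{w\in W/W_H}\ \prod_{\beta\in\Lambda}\frac1{[w\beta]}\,,
\end{equation}
where $[\lambda]\in U^2(BT)$ is the cobordism Euler class of the character $\lambda$. For structures that are only $T$-equivariant they gave necessary conditions on the weights, and solved them for $\C P^3$ and $S^6$. Their sequel~\cite{BT2} studies Hirzebruch genera and constructs further structures on fibrations. Guillemin, Holm and Zara~\cite{GHZ} related the existence of a $G$-invariant almost complex structure to choices of weights that are assumed to be invariant under the Weyl group. Moroianu and Semmelmann~\cite{MS} classified the spaces $G/H$ that are stably complex when no equivariance is required. For quasitoric manifolds the existence problem for invariant almost complex structures was solved by Kustarev~\cite{Ku}. We know of no earlier description of the weights of all $T$-equivariant structures on a general $G/H$.

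This paper removes the hypothesis of $G$-invariance. We start from the congruences along invariant two-spheres, which are familiar from GKM theory~\cite{GHZ,GKZ}, and list all their solutions for all $G$ and $H$ (Theorem~\ref{class}). This gives the toric genus of every $T$-equivariant stable complex structure (Theorem~\ref{genus}). If $G$ is simple and not of type $A$ or $C$, the only new possibility is that the long roots, the short roots, or both, have the same signs at all fixed points. The sum~\eqref{BT} is then twisted by a character of $W$. In types $A$ and $C$ there are seven further explicit families. Formula~\eqref{BT} itself holds for every $T$-invariant almost complex structure (Theorem~\ref{ac}), although $\Lambda$ need not belong to a $G$-invariant one.

It is natural to ask whether the congruences are also sufficient. We prove that they are, if one may add an arbitrary representation of $T$ to the tangent bundle. With the definition of~\cite{BT1}, where only trivial representations are added, we realize all solutions outside one explicit class, which we call mixed (Theorem~\ref{real}). This class is empty when $H$ has no short roots. So the set of weight systems is determined exactly for all simply laced $G$ and for all $G/T$. Mixed systems are realized in rank two and on odd-dimensional quadrics. On the other hand, we find a mixed system on $Sp(n)/(U(2)\times Sp(n-2))$, $n\geq4$, that is not realized, so the congruences are not sufficient in general. We do not determine which of the remaining mixed systems are realized.

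\section{Universal toric genus}

\subsection{General setting.}
Put $M=G/H$, where $H\neq G$, and let $\tau$ be its tangent bundle. All bundles, bundle maps and homotopies are $T$-equivariant. A $T$-module also denotes the corresponding product bundle, and $\C_\lambda$ is the line of weight $\lambda$. An $H$-module $\fn$ gives a bundle $\underline{\fn}=G\times_H\fn$, which is a product bundle if $\fn$ is the restriction of a $G$-module.

As in~\cite{BT1}, an \emph{equivariant stable complex structure} is a complex bundle $\xi$ with a real isomorphism $\tau\oplus\R^{2l}\cong\xi$, where $T$ acts trivially on $\R^{2l}$. For $l=0$ it is a $T$-invariant almost complex structure. We write $\zeta\sim\zeta'$ if two bundles become isomorphic over $\R$ after adding summands $\R^k$ with trivial action.

Let $R\supset R_H$ be the root systems of $G$ and $H$, and put $\Delta=R\setminus R_H$. In a simply laced component all roots are called long. Type $A$ includes $A_1$ and $D_3$, and type $C$ includes $B_2$. A \emph{polarization} of a symmetric set of roots is a subset containing exactly one root of each pair $\pm\beta$.

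\subsection{Weights and signs.}
A \emph{weight system} is a family $(\Lambda_w)$, $w\in W/W_H$, in which $\Lambda_w$ is a polarization of $w\Delta$. The nonzero weights of an equivariant stable complex structure at the fixed points $wH$ form a weight system~\cite{BT1}, which we then call \emph{realized}. The localization formula~\cite{BPR} states that
\begin{equation}\label{loc}
\Phi(M)=\sum_{w\in W/W_H}\sg(w)\prod_{\lambda\in\Lambda_w}\frac1{[\lambda]}\,.
\end{equation}
Here $\sg(w)=\pm1$ compares the orientation of $M$ with the orientation of the tangent space at $wH$ given by $\Lambda_w$.

We encode a weight system by a function $\ep$ on $W\times R$. Put $\ep(w,\beta)=\pm1$ if $\pm w\beta\in\Lambda_w$, and $\ep(w,\beta)=0$ if $\beta\in R_H$. This function is odd in $\beta$, and $\ep(wv,\beta)=\ep(w,v\beta)$ for $v\in W_H$. Since $G$ preserves the orientation of $M$, for any polarization $\Delta^+$ of $\Delta$ we have
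\begin{equation}\label{sign}
\sg(w)=\pm\prod_{\beta\in\Delta^+}\ep(w,\beta),
\end{equation}
with a common factor $\pm1$, as in~\cite{BT1}. Conjugating a trivial summand of $\xi$ changes this factor.

\section{The weights at the fixed points}

\subsection{Admissible weight systems.}

\begin{defn}
A weight system is \emph{admissible} if, for all $w\in W$ and $\gamma\in R$, the sets $\Lambda_w$ and $\Lambda_{s_\gamma w}$ give the same multiset modulo $\Z\gamma$. It is \emph{weakly realized} if there are a complex $T$-module $U$ and a complex bundle $\xi$, isomorphic over $\R$ to $\tau\oplus U$, whose fiber at each $wH$ is isomorphic to $U\oplus\bigoplus_{\lambda\in\Lambda_w}\C_\lambda$.
\end{defn}

The following fact is standard.

\begin{lem}\label{nec}
A weakly realized weight system, and in particular a realized one, is admissible.
\end{lem}
\begin{proof}
The group $K=\ker\gamma\subset T$ commutes with the rank one subgroup of $G$ with roots $\pm\gamma$. The orbit of $wH$ under this subgroup is connected, contains $s_\gamma wH$, and is fixed by $K$. So the fibers of $\xi$ at these two points are isomorphic $K$-modules. Two weights agree on $K$ exactly when they agree modulo $\Z\gamma$.
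\end{proof}

Call a function $\ep\colon W\times R\to\R$ \emph{balanced} if it is odd in the second argument and
\begin{equation}\label{bal}
\sum_{\beta\in S}\ep(w,\beta)=\sum_{\beta\in S}\ep(ws_\alpha,\beta)
\end{equation}
for every $w$, every root $\alpha$ and every $\alpha$-string $S=(\beta_0+\Z\alpha)\cap R$. The sets $w\Delta$ and $ws_\alpha\Delta$ always agree modulo $\Z w\alpha$. Therefore a weight system is admissible if and only if its function $\ep$ is balanced.

If $\alpha$ and $\beta$ lie in different components of $R$, then~\eqref{bal} gives $\ep(ws_\alpha,\beta)=\ep(w,\beta)$. Now $M$ is a product of homogeneous spaces of the simple factors of $G$, so an admissible system is a product of admissible systems on these spaces. We may therefore assume that $R$ is irreducible.

If $H=T$, a weight system has a \emph{transpose} $\Lambda^t_w=w\Lambda_{w^{-1}}$. Transposition preserves admissibility, because $s_\alpha$ acts trivially modulo $\Z\alpha$.

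\subsection{Standard and exceptional systems.}

\begin{defn}
Let $R_0\subset\Delta$ be $W$-invariant. Thus $R_0$ is empty, or the set of all long roots, or the set of all short roots, or $R$. Let $\Pi$ be any polarization of $R_0$, and let $\Lambda$ be a $W_H$-invariant polarization of $\Delta\setminus R_0$. The weight system
\[
\Lambda_w=\Pi\cup w\Lambda
\]
is called \emph{standard}. If $R_0=\emptyset$, it is called \emph{invariant}.
\end{defn}

The \emph{exceptional} systems are those in the following two lists. To \emph{reverse} a weight means to replace it by its negative. An instruction to reverse the zero weight is ignored.

In type $A$ we take $G=U(n)$, with roots $x_i-x_j$. An index $p$ is a \emph{source} of $\Lambda$ if $x_p-x_j\in\Lambda$ for all $j\neq p$. It is a \emph{sink} if $x_j-x_p\in\Lambda$ for all $j\ne p$.
\begin{itemize}
\item[(A1)] Take an invariant system with a source $p$, and a set $I$ of indices. Reverse the weights $x_{w(p)}-x_b$, $b\in I$.
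\item[(A2)] For $n\geq4$, take an invariant system with a source $p$ and a sink $q$, and an index $c$. Reverse $x_{w(p)}-x_c$ and $x_c-x_{w(q)}$.
\item[(A3)] For $H=T$, take the transpose of a system (A1) or (A2).
\item[(A4)] For $n=3$ and $H=T$, choose each $\Lambda_w$ independently from the two sets $\pm\{x_1-x_2,\,x_2-x_3,\,x_3-x_1\}$.
\end{itemize}

In type $C$ we take $G=Sp(n)$, $n\ge2$. The indices are $\pm1,\dots,\pm n$, with $x_{-i}=-x_i$. The roots are $x_i+x_j$, $j\neq-i$, and $W$ consists of the signed permutations.
\begin{itemize}
\item[(C1)] Take a standard system, an index $p$ with $x_p+x_j\in\Lambda$ for all $j\neq\pm p$, and a nonempty set $I$ of indices. Assume either that $2x_p\in\Lambda$, or that $2x_b\in\Pi$ for all $b\in I$. Reverse $x_{w(p)}+x_b$, $b\in I$.
\item[(C2)] Take a standard system, an index $c$ with $x_c+x_b\in\Pi$ for all $b\neq\pm c$, and a nonempty set $I$ of indices. Assume either that $2x_c\in\Pi$, or that $2x_i\in\Lambda$ for all $i\in I$. Reverse $x_{w(i)}+x_c$, $i\in I$.
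\item[(C3)] Let $H=Sp(1)\times H_1$, where $Sp(1)$ has roots $\pm2x_p$ and $H_1\subset Sp(n-1)$ has no long roots. Let $P$ contain one index of each pair $\pm b$. Let $\Lambda'$ be a $W_H$-invariant polarization of the short roots in $\Delta$ orthogonal to $x_p$. Put
\[
\Lambda_w=w\Lambda'\cup\{x_b+x_{w(p)},\ x_b-x_{w(p)},\ -2x_b\ :\ b\in P,\ b\neq\pm w(p)\}.
\]
\end{itemize}

\begin{thm}\label{class}
Let $R$ be irreducible. A weight system on $G/H$ is admissible if and only if it is standard or exceptional.
\end{thm}

In Section~\ref{exist} we show by direct construction that all these systems are weakly realized, and hence admissible. The rest of this section proves the converse.

\subsection{Groups not of type $A$ or $C$.}

\begin{lem}\label{lin}
Suppose that $R$ is not of type $A$, and let $O$ be the set of all roots of one length. If $f$ and $g$ are odd functions on $O$, then $f(\beta)+g(w\beta)$, extended by zero, is balanced. Conversely, a balanced function $\ep$ has this form on $W\times O$ in each of the following cases:
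\begin{itemize}
\item[(i)] $\ep$ vanishes outside $W\times O$;
\item[(ii)] $O$ is the set of long roots and $R$ is not of type $C$.
\end{itemize}
\end{lem}
\begin{proof}
A line meets a sphere in at most two points, so the $\alpha$-string through $\beta\in O$ meets $O$ in $\{\beta,s_\alpha\beta\}$. This proves the first claim. In case (i) it also gives
\begin{equation}\label{two}
\ep(w,\beta)+\ep(w,s_\alpha\beta)=\ep(ws_\alpha,\beta)+\ep(ws_\alpha,s_\alpha\beta)
\end{equation}
for all $\alpha$. A long root is an end of every string through it. Hence in case (ii) the relation~\eqref{two} holds whenever $\langle\beta,\alpha^\vee\rangle$ is $0$ or $1$. The stabilizer of $\beta$ is generated by the reflections $s_\alpha$ with $\alpha\perp\beta$. So in both cases $\ep(w,\beta)=F(\beta,w\beta)$ for a function $F$ on $O\times O$.

Outside type $A$ the dominant root $\theta\in O$ is a fundamental weight, except that the long one in type $C$ is twice a fundamental weight. Let $\alpha$ be the unique simple root not orthogonal to $\theta$. Consider the graph on $O$ whose ordered edges are the $W$-translates of $(\theta,s_\alpha\theta)$. It is connected, since $s_\alpha$ and the stabilizer of $\theta$ generate $W$. For any two edges $(\beta,\beta')$ and $(\gamma,\gamma')$, relation~\eqref{two} gives
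\[
F(\beta,\gamma)+F(\beta',\gamma')=F(\beta,\gamma')+F(\beta',\gamma).
\]
By connectedness $F(\beta,\gamma)=f(\beta)+g(\gamma)$. Since $F(-\beta,-\gamma)=-F(\beta,\gamma)$, we may replace $f$ and $g$ by their odd parts.
\end{proof}

\begin{lem}\label{std}
A weight system with $\ep(w,\beta)=f(\beta)+g(w\beta)$, where $f$ and $g$ are odd functions on $R$, is standard.
\end{lem}
\begin{proof}
The number $|\ep(w,\beta)|$ does not depend on $w$. Hence $|f(\beta)+g(\gamma)|=|f(\beta)-g(\gamma)|$, that is, $f(\beta)g(\gamma)=0$, for roots $\beta,\gamma$ of equal length. On each $W$-orbit either $g=0$, or $f=0$ and $|g|=1$. Let $R_0$ be the union of the orbits of the second kind.
\end{proof}

Now let $R$ be of neither type $A$ nor type $C$, and let $\ep$ come from an admissible system. By Lemma~\ref{lin}(ii) its restriction to the long roots has the form $f(\beta)+g(w\beta)$, and so is balanced by itself. Subtract it and apply Lemma~\ref{lin}(i) to the short roots. By Lemma~\ref{std} the system is standard.

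\subsection{Unitary groups.}\label{unitary}
We regard pairs of indices $ia$ as cells of an $n\times n$ array, with row $i$ and column $a$. The strings with one element show that $\ep(w,x_i-x_j)$ depends on $w$ only through $a=w(i)$ and $b=w(j)$. Denote it by $F(ia,jb)$. The function $F$ is skew-symmetric in its two cells, and the remaining relations~\eqref{bal} are
\begin{equation}\label{ice}
F(ia,jb)+F(ia,kc)=F(ia,jc)+F(ia,kb).
\end{equation}
Thus $F(ia,jb)-F(ia,jc)$ does not depend on $j$, and $F(ia,\cdot)$ is the sum of a function of the row and a function of the column.

If $H=T$, then $F=\pm1$, so one of these two functions is constant. Let $X$ be the set of cells $ia$ for which the function of the column is nonconstant, and $Y$ the set for which the function of the row is nonconstant. These sets are disjoint. Transposition exchanges rows with columns, and $X$ with $Y$.

\subsubsection{The case $n\geq4$.}
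For four distinct columns consider
\[
F(ia,jb)-F(ia,jb')-F(ia',jb)+F(ia',jb').
\]
By~\eqref{ice} and skew-symmetry this \emph{column difference} does not depend on $(i,j)$. Row differences are defined in the same way, with the roles of rows and columns exchanged.

We claim that all column differences vanish, possibly after transposition. If $H\neq T$, choose $x_i-x_j\in R_H$. Let $H=T$, and suppose that a column difference and a row difference are both nonzero. Number the rows and columns so that both involve the pairs $\{1,2\}$ and $\{3,4\}$. In each of the four resulting $2\times2$ blocks, each row contains a cell of $X$ and each column contains a cell of $Y$. So one diagonal of the block lies in $X$ and the other in $Y$. Renumbering within the pairs, we get $11,22,13,42\in X$ and $23,32,41\in Y$. Then
\begin{align*}
F(41,23)&=F(41,22)=F(11,22)=F(11,32)\\
&=F(13,32)=F(13,42)=F(23,42)=F(23,41).
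\end{align*}
This contradicts skew-symmetry and proves the claim.

Now $F(ia,jb)-F(ia,jb')$ depends on neither $j$ nor $a$. Any three columns omit a fourth, so this difference equals $u_i(b)-u_i(b')$ for some function $u_i$. Using skew-symmetry we obtain
\begin{equation}\label{formA}
F(ia,jb)=A_{ij}+u_i(b)-u_j(a).
\end{equation}
Call $i$ \emph{active} if $u_i$ is nonconstant, and take $u_i=0$ otherwise. If $i$ is active, all roots $x_i-x_j$ lie in $\Delta$.

With no active row the system is invariant. Suppose that $p$ is the only active row. Then $A_{pj}+u_p$ has maximum $1$ for each $j$, so $F(pa,jb)$ depends only on $b$. This is (A1).

Suppose that $i$ and $j$ are two active rows. Let $\Gamma_i$ be the graph that joins two columns when $u_i$ takes different values on them. It is connected. Every edge of $\Gamma_i$ meets every edge of $\Gamma_j$, for otherwise~\eqref{formA} would take three values.

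If $\Gamma_i$ had disjoint edges $e,e'$, then $n$ would be $4$ and $u_j$ would be constant on $e$ and on $e'$. Thus $\Gamma_j$ would consist of the four edges between $e$ and $e'$. This would force $\Gamma_i=\{e,e'\}$, which is disconnected. Hence $\Gamma_i$ and $\Gamma_j$ are stars, and since $n\geq4$ they have the same center $c$.

We may therefore take $u_i=\kappa_i\delta_c$ for all active $i$, where $\delta_c$ is the indicator function of $c$. For $k\neq i$ both $A_{ik}$ and $A_{ik}+\kappa_i$ are $\pm1$, so $A_{ik}=-\kappa_i/2$. Every active row is thus a source or a sink of the invariant system defined by $A$. There is at most one of each, and we obtain (A2).

\subsubsection{The case $n\leq3$.}
For $n=2$ all four weight systems are of the form (A1). For $H=U(1)\times U(2)$, relation~\eqref{ice} at the cell $2b$ shows that $F(1a,2b)=F(1a,3b)$ depends only on $b$. This is again (A1).

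For $U(3)/T^3$ we count the solutions. Join two cells if they lie in different rows and different columns. This graph is the $3\times3$ toroidal grid, whose horizontal and vertical triangles are the even and the odd permutations. Orient an edge from a cell $y$ to a cell $z$ if it is horizontal and $F(y,z)=1$, or if it is vertical and $F(y,z)=-1$. Then~\eqref{ice} says that two edges enter each vertex.

We count such orientations by a transfer matrix, as for square ice~\cite{Li}. Fix the directions of the three edges below a horizontal triangle and of the three edges above it. The triangle has two suitable orientations if the two patterns coincide. It has one if they differ but have equally many upward edges, and none otherwise. The transfer matrix therefore has eigenvalues $2,2,4,4,1,1,1,1$, and the trace of its cube is $148$.

Our lists contain the following systems:
\begin{itemize}
\item $64$ systems (A4), with $|X|+|Y|=9$;
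\item $12$ other standard systems, with $|X|+|Y|=3$;
\item $36$ systems (A1) with $|I|=1$ or $2$, for which $(|X|,|Y|)=(2,3)$;
\item their $36$ transposes, for which $(|X|,|Y|)=(3,2)$.
\end{itemize}
These are $148$ distinct admissible systems, so there are no others.

\subsection{Symplectic groups.}
As in the proof of Lemma~\ref{lin}, we have $\ep(w,2x_i)=L(i,w(i))$ for a function $L$ with $L(-i,-a)=-L(i,a)$. For any function $N$ with this symmetry, define $\ep_N$ by
\[
\sum_{\beta\in R}\ep_N(w,\beta)e^{w\beta}=\sum_{i,b}N(i,b)\,e^{x_{w(i)}+x_b}.
\]
The constant term on the right is zero. Replacing $w$ by $ws_\alpha$ changes each exponent by a multiple of $w\alpha$, so $\ep_N$ is balanced. The function $\ep-\ep_L$ vanishes on the long roots. By Lemma~\ref{lin}(i),
\begin{equation}\label{formC}
\ep(w,x_i+x_j)=f(x_i+x_j)+g(x_a+x_b)+L(i,b)+L(j,a),
\end{equation}
where $j\neq\pm i$, $a=w(i)$ and $b=w(j)$.

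\subsubsection{The short roots.}
We show that one of the following holds.
\begin{itemize}
\item[(a)] On the short roots $\ep(w,\beta)$ depends only on $\beta$, or only on $w\beta$.
\item[(b)] There are an index $p$ and a nonconstant function $u$ with values $\pm1$ such that $\ep(w,x_p+x_j)=u(w(j))$ for $j\neq\pm p$. On the short roots orthogonal to $x_p$ the function $\ep$ does not depend on $w$.
\item[(c)] $H$ has no short roots, and there are an index $c$ and a nonconstant function $u$ with values $\pm1$ such that $\ep(w,x_i+x_j)=u(j)$ whenever $w(i)=c$ and $j\ne\pm i$. If $\beta$ is short and $w\beta\perp x_c$, then $\ep(w,\beta)$ depends only on $w\beta$.
\end{itemize}

An odd function of two signs is linear in them. So for positive indices and signs $\sigma,\sigma'$ we can write
\begin{gather*}
f(\sigma x_i+\sigma'x_j)=\sigma A_{ij}+\sigma'A_{ji},\qquad
g(\sigma x_a+\sigma'x_b)=\sigma B_{ab}+\sigma'B_{ba},\\
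L(\sigma i,\sigma'b)=\sigma P_{ib}+\sigma'Q_{ib}.
\end{gather*}
For the indices $\sigma_1i,\sigma_2j,\sigma_3a,\sigma_4b$ the right side of~\eqref{formC} becomes
\begin{equation}\label{four}
\sigma_1(A_{ij}+P_{ib})+\sigma_4(B_{ba}+Q_{ib})+\sigma_2(A_{ji}+P_{ja})+\sigma_3(B_{ab}+Q_{ja}).
\end{equation}
If one of $x_i\pm x_j$ lies in $R_H$, the coefficients of $\sigma_3$ and $\sigma_4$ vanish. Otherwise the square of~\eqref{four} is identically $1$, so exactly one coefficient is nonzero, and it equals $\pm1$. When $H$ has no short roots, these conditions are symmetric under the exchange of $(i,j)$ with $(a,b)$. This exchange turns (b) into (c).

Suppose that $B_{ba}$ depends on $a$ for some $b$. Then $H$ has no short roots. For each $i$ there is an $a$ with $B_{ba}+Q_{ib}\neq0$, so $A_{ij}=-P_{ib}$ does not depend on $j$. By the symmetry we may therefore assume that $B_{ba}=B_b$ for all $b$. Then~\eqref{formC} reads
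\[
\ep(w,x_i+x_j)=f(x_i+x_j)+u_i(b)+u_j(a),
\]
where $u_{\sigma i}(\sigma'b)=\sigma P_{ib}+\sigma'(B_b+Q_{ib})$ for $i,b>0$. Call $i>0$ active if $u_i$ is nonconstant. With no active index we have (a). With exactly one, and with all its short roots in $\Delta$, we have (b), by the argument used for (A1).

Let $n\geq3$. If $x_i+x_j$ or $x_i-x_j$ is a short root of $H$, then $u_i$ is constant: given $b$ and $b'$, use an index $a\neq\pm b,\pm b'$. So the short roots of an active index do lie in $\Delta$. Suppose that $i$ and $j$ are both active, and put
\[
z_{ij}(b)=(A_{ij}+P_{ib})^2+(B_b+Q_{ib})^2\in\{0,1\}.
\]
Then $z_{ij}(b)+z_{ji}(a)=1$ for all positive $a\neq b$. Hence both functions are constant and one of them is zero. But $z_{ij}=0$ makes $u_i$ constant, a contradiction.

Let $n=2$. If $H$ has a short root $\alpha$, let $\beta$ be a short root orthogonal to it. By~\eqref{four}, $\ep(w,\beta)$ is unchanged when $w$ is multiplied by a sign change. Also $\ep(ws_\alpha,\beta)=\ep(w,\beta)$, so (a) holds. If $H$ has no short root, attach to the cell $ib$ of a $2\times2$ array the first two coefficients in~\eqref{four}. Exactly one cell on each diagonal carries a nonzero pair. These two cells share a row or a column, and by the symmetry we may assume that they share a row. Then the other row is inactive. This proves that (a), (b) or (c) holds.

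\subsubsection{The long roots.}
In case (a) the restriction of $\ep$ to the short roots is balanced, and Lemmas~\ref{lin}(i) and~\ref{std} show that the system is standard.

In case (b) let $N$ be supported on the rows $\pm p$, with $N(p,b)=u(b)$. On the short roots $\ep-\ep_N$ does not depend on $w$. So its restriction to the long roots is balanced, and Lemma~\ref{lin}(i) gives odd functions $\varphi,\psi$ with
\[
L(p,a)=u(a)+\varphi(p)+\psi(a),\qquad L(j,a)=\varphi(j)+\psi(a)\quad(j\neq\pm p).
\]
If $\psi=0$, then $\varphi(p)=0$, because $|L(p,a)|$ is constant. This is the first alternative of (C1), with $I=u^{-1}(-1)$.

If $\psi\neq0$, then as in Lemma~\ref{std} we have $|\psi|=1$, and $\varphi(j)=0$ and $2x_j\in\Delta$ for all $j\neq\pm p$. If $2x_p\in R_H$, it follows that $u=-\psi$. This is (C3), with $P=u^{-1}(1)$. If $2x_p\in\Delta$, then $\varphi(p)$ is an odd integer, which we may assume negative after replacing $p$ by $-p$. Whenever $\psi(a)=-1$, the inequality $L(p,a)\geq-1$ forces $\varphi(p)=-1$ and $u(a)=1$. This is the second alternative of (C1).

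In case (c) with $H=T$, the system is the transpose of one in case (b), so it is of the form (C2). Suppose instead that $2x_k\in R_H$. Taking $N$ supported on the columns $\pm c$, we obtain in the same way
\[
L(i,c)=u(i)+\varphi(i)+\psi(c),\qquad L(i,b)=\varphi(i)+\psi(b)\quad(b\neq\pm c).
\]
Since $L(k,\cdot)=0$, we have $\varphi(k)=0$ and $\psi(b)=0$ for $b\neq\pm c$. Thus $\varphi$ defines a polarization $\Lambda$ of the long roots in $\Delta$. Moreover $\psi(c)=-u(k)=\pm1$, and after replacing $c$ by $-c$ we may assume $\psi(c)=-1$. Then $u(i)=-1$ forces $\varphi(i)=1$, which is the second alternative of (C2). This completes the proof of Theorem~\ref{class}. \qed

\section{The cobordism classes of equivariant stable complex structures}

For a standard system define a character $\chi\colon W\to\{\pm1\}$ by the identity of polynomials
\[
w\Big(\prod_{\gamma\in\Pi}\gamma\Big)=\chi(w)\prod_{\gamma\in\Pi}\gamma .
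\]
It equals $-1$ on the reflections in $R_0$ and $+1$ on the other reflections. In particular it is trivial on $W_H$.

\begin{thm}\label{genus}
Let $R$ be irreducible, and let $G/H$ carry any $T$-equivariant stable complex structure. Then its weight system is standard or exceptional. If it is standard, which is always so outside types $A$ and $C$, then
\begin{equation}\label{main}
\Phi(G/H)=\pm\prod_{\gamma\in\Pi}\frac1{[\gamma]}\ \sum_{w\in W/W_H}\chi(w)\prod_{\beta\in\Lambda}\frac1{[w\beta]}\,.
\end{equation}
Every exceptional system other than {\rm(C3)} is obtained from a standard one by reversals. Its genus is given by~\eqref{main}, with the term of $w$ multiplied by $-[\lambda]/[-\lambda]$ for each weight $\lambda$ reversed at $w$. For {\rm(C3)} the genus is~\eqref{loc}, with $\sg(w)=\pm(-1)^{\nu(w)}$, where $\nu(w)$ is the number of positive $j\neq\pm p$ with $w(j)\in P$.
\end{thm}
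\begin{proof}
The first claim follows from Lemma~\ref{nec} and Theorem~\ref{class}. For a standard system take $\Delta^+=\Pi\cup\Lambda$ in~\eqref{sign}. This gives $\sg(w)=\pm\chi(w)$, and each reversal changes the sign. For (C3) let $\Delta^+$ consist of $\Lambda'$, the roots $x_p+x_j$ with $j\neq\pm p$, and the roots $2x_j$ with $j>0$, $j\ne\pm p$. The three kinds of roots contribute $1$, $(-1)^{n-1}$ and $(-1)^{\nu(w)}$. Now apply~\eqref{loc}.
\end{proof}

For a general $G$ the genus is, up to sign, the product of these expressions over the simple factors. The cobordism class is obtained from the Chern--Dold character as in~\cite{BT1}. One replaces each $1/[\lambda]$ by $(1+\sum_i a_it^i\lambda^i)/\lambda$ and takes the coefficient of $t^{m}$, where $2m=\dim M$. The coefficients of the resulting polynomial in the $a_i$ are the characteristic numbers $s_\omega$.

\begin{thm}\label{ac}
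Let $G$ be any compact connected Lie group. Suppose that a $T$-equivariant stable complex structure on $G/H$ has sign $+1$ at every fixed point, as every $T$-invariant almost complex structure does. Then $\Lambda_w=w\Lambda$ for a $W_H$-invariant polarization $\Lambda$ of $\Delta$, and the toric genus is given by~\eqref{BT}.
\end{thm}
\begin{proof}
Let $\alpha\in\Delta$, and choose a linear form whose only zeros on $R$ are $\pm\alpha$. Let $\Delta^+$ consist of $\alpha$ and the roots of $\Delta$ on which the form is positive. By~\eqref{bal}, the functions $\ep(w,\cdot)$ and $\ep(ws_\alpha,\cdot)$ have equally many values $-1$ on each $\alpha$-string. Hence~\eqref{sign} gives
\begin{equation}\label{edge}
\ep(ws_\alpha,\alpha)=\ep(w,\alpha).
\end{equation}
This also holds for $\alpha\in R_H$. We have to show that $\ep$ does not depend on $w$, and we may assume that $R$ is irreducible.

Outside types $A$ and $C$ the system is standard, and~\eqref{edge} forces $R_0=\emptyset$.

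In type $A$ the case $n=2$ is~\eqref{edge} itself. For $n\geq3$ it gives $F(ia,jb)=-F(ja,ib)$. Fix distinct columns $a,b,c$. The number $d_i=F(ia,jb)-F(ia,jc)$ does not depend on $j$, and $d_i=-d_j$ for all $i\neq j$. Hence $d_i=0$, and $F$ does not depend on the columns.

In type $C$, relation~\eqref{edge} for long roots gives $L(i,-a)=L(i,a)$. For short roots, by~\eqref{formC}, it then gives
\[
2g(x_a+x_b)=L(i,a)-L(i,b)+L(j,b)-L(j,a).
\]
The left side is symmetric in $a,b$ and the right side is skew-symmetric, so both vanish. Replacing $j$ by $-j$ changes the sign of the last two terms. So $L(i,a)=L(i,b)$, and $\ep$ does not depend on $w$.
\end{proof}

\section{On existence of structures with given weights}\label{exist}

An invariant system is called \emph{mixed} if the sum $\bigoplus_{\beta\in\Lambda}\fg_\beta$ of complex root spaces is not an $H$-submodule of $\fg\otimes\C$. A system (C1) obtained from a mixed system is also called mixed. If $\alpha$ is long, every $\alpha$-string has the form $\{\beta,s_\alpha\beta\}$. So mixed systems exist only when $H$ has a short root.

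\begin{thm}\label{real}
Let $R$ be irreducible.
\begin{itemize}
\item[(a)] Every standard or exceptional system that is not mixed is realized.
\item[(b)] Every standard or exceptional system is weakly realized.
\end{itemize}
Consequently, a weight system is weakly realized if and only if it is admissible. If $H$ has no short roots, it is realized if and only if it is admissible.
\end{thm}

We use two elementary facts. First, bundle maps that are homotopic through injective maps have isomorphic cokernels. Second, if $\eta$ is a complex subbundle of a structure $\xi$, then $\bar\eta\oplus\eta^\perp$ is another structure, in which the weights of $\eta$ are reversed.

\subsection{Standard systems.}\label{stdreal}
For a standard system that is not mixed we find a complex $H$-module $\fn$ with weights $\Lambda$ such that
\begin{equation}\label{stdiso}
\tau\sim\xi:=\underline{\fn}\oplus\bigoplus_{\gamma\in\Pi}\C_\gamma .
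\end{equation}
If $R_0=\emptyset$, take $\fn=\bigoplus_{\beta\in\Lambda}\fg_\beta$. This is a $G$-invariant almost complex structure~\cite{BH}. If $R_0=R$, then $H=T$ and $\tau\oplus\ft\cong\fg$.

In the other cases there are two root lengths. Let $G_l\supset T$ be the connected subgroup whose roots are the long roots. Let $V$ be a real $G$-module whose nonzero complex weights are the short roots, each with multiplicity one. In types $B_n$, $C_n$, $F_4$, $G_2$ one may take $\R^{2n+1}$, the quaternionic Hermitian matrices, $\R^{26}$ and $\R^7$, respectively.

Let $R_0$ be the set of short roots, so that $H\subset G_l$. Then $\fg_l/\fh$ is the realification of $\fn=\bigoplus_{\beta\in\Lambda}\fg_\beta$. The $H$-modules $\fg/\fg_l$ and $V$ have the same nonzero weights, so they agree up to trivial summands. This gives~\eqref{stdiso}. It is the equivariant form of the known stable parallelizability of $G/G_l$, see~\cite{MS,SW}.

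Let $R_0$ be the set of long roots. Two weights of equal length that differ by a root $\alpha$ are exchanged by $s_\alpha$. Hence the weight spaces of $V\otimes\C$ with weights in $\Lambda$ form an $H$-submodule $\fn$. Comparing characters, and enlarging $V$ by a trivial summand, we get an isomorphism of real $H$-modules
\begin{equation}\label{little}
V\cong\fh\oplus\fn\oplus\R^k .
\end{equation}
Let $\underline{\fh}\subset M\times\fg$ be the bundle of isotropy algebras, and let $j\colon\underline{\fh}\to M\times V$ be the embedding given by~\eqref{little}. Equivariance gives $Z\cdot j(Z)=j([Z,Z])=0$ for $Z\in\underline{\fh}$.

A generic vector $v\in V^T$ is killed by no short root vector. Therefore
\[
\Psi\colon\fg\to\fg_l\oplus V,\qquad \Psi(Z)=(\pi Z,\,Z\cdot v),
\]
where $\pi$ is the orthogonal projection, is an injective $T$-map with cokernel $V^T$. The cokernel of $\Psi|_{\underline{\fh}}$ is thus $\tau\oplus V^T$. For a $G$-invariant scalar product,
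\[
\langle Z\cdot v,\,j(Z)\rangle=-\langle v,\,Z\cdot j(Z)\rangle=0 .
\]
So $(1-t)\Psi+t(0,j)$ is injective on $\underline{\fh}$ for all $t\in[0,1]$. At $t=1$ its cokernel is $\fg_l\oplus\underline{\fn}\oplus\R^k$, which proves~\eqref{stdiso}.

\subsection{Exceptional systems.}
In (A1), (A2), (C1) and (C2) let $\xi$ be the structure~\eqref{stdiso} of the initial standard system. Let $V$ now be the defining complex representation of $G$. When $x_i$ is orthogonal to $R_H$, let $L_i\subset M\times V$ be the homogeneous line bundle with weight $x_{w(i)}$ at $wH$.

(A1) The bundle $\xi\oplus\C$ contains $L_p\otimes V^*$. Conjugate $L_p\otimes\bigoplus_{b\in I}\C_{x_b}^*$. This is the construction used for $\C P^3$ in~\cite{BT1}.

(A2) The bundle $\xi\oplus\C^2$ contains the subbundle $L_p\otimes V^*+V\otimes L_q^*$ of $V\otimes V^*$. Its line subbundles $L_p\otimes\C_{x_c}^*$ and $\C_{x_c}\otimes L_q^*$ are everywhere distinct, because $L_p\perp L_q$. Conjugate their sum.

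(A3) After stabilization, a structure on $G/T$ is a family $J(g)$, $g\in G$, of complex structures on $\fg\oplus\R^k$ with $J(sgt)=\Ad_sJ(g)\Ad_s^{-1}$ for $s,t\in T$. The family $\Ad_gJ(g^{-1})\Ad_g^{-1}$ has the same property and realizes the transposed system.

(A4) The three weights sum to zero. So $\tau\oplus\R^2\cong\mathfrak{su}(3)$ can be identified with the octonions, on which $T$ acts by automorphisms. Left multiplication by a unit imaginary octonion is a complex structure, and hence every $T$-map $M\to S^6$ gives a structure on $M$. The two fixed points of $S^6$ give the two sets in (A4). The tangent spaces of $M$ and $S^6$ at all fixed points are isomorphic real $T$-modules. We can therefore collapse the complement of invariant discs around any chosen fixed points of $M$ to one pole, and send their centers to the other.

(C1) and (C2) Put $\ell=L_p$ and $\ell_b=\C_{x_b}$ in (C1). Put $\ell=\C_{x_c}$ and $\ell_b=L_b$ in (C2). We have to embed $\eta=\ell\otimes\bigoplus_{b\in I}\ell_b$ in $\xi\oplus\C$ and conjugate it. In the first alternative $\xi\oplus\C$ contains $\ell\otimes V$, which contains $\eta$. In the second it contains
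\[
\big(\ell\otimes(V/\ell)\big)\oplus\bigoplus_{b\in I}\ell_b^{\,2}.
\]
Map $z\otimes y\in\eta$ to $\big(z\otimes(y\bmod\ell),\,(z_b\otimes y_b)_{b\in I}\big)$, where the subscript denotes orthogonal projection to $\ell_b$. If $z\otimes y\neq0$ and the first component vanishes, then $y$ is a multiple of $z$, and the second component is nonzero. So the map is injective.

(C3) Translating by an element of the normalizer of $T$, we may assume $P=\{1,\dots,n\}$. Let $E\subset M\times\HH^n$ be the quaternionic line bundle given by the factor $Sp(1)$. We use the map $\Psi$ of Subsection~\ref{stdreal}. Its target is the sum of $\fg_l=(\operatorname{Im}\HH)^n$ and the bundle of Hermitian matrices
\[
\R\oplus\Hom_\HH(E,E^\perp)\oplus\operatorname{Herm}(E^\perp).
\]
By~\eqref{little} for $H_1\subset Sp(n-1)$, the last summand is, up to trivial summands, $\underline{\fh}_1\oplus\underline{\fn}'$, where $\fn'$ has weights $\Lambda'$. Let $j$ be the embedding of $\underline{\fh}_1$.

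For $Z_0\in\mathfrak{sp}(E)$ and $Z_1\in\underline{\fh}_1$, both $Z_0$ and $Z_1$ kill $j(Z_1)$. As before it follows that
\[
Z_0+Z_1\mapsto\Psi(Z_0)+(1-t)\Psi(Z_1)+t\,j(Z_1)
\]
is injective for all $t\in[0,1]$. Choose a unit vector $q=(q_a)$ in a fiber of $E$ and identify $\mathfrak{sp}(E)$ there with $\operatorname{Im}\HH$. Then $\pi Z_0=(q_aZ_0\bar q_a)_a$, so $\pi$ is injective on $\mathfrak{sp}(E)$. At $t=1$ we may therefore deform the component $Z_0\cdot v$ to zero.

Let $\iota\colon\mathfrak{sp}(E)\to\Hom_\HH(E,\HH^n)$ be the inclusion, $\iota Z=(q_aZ)_a$. Its cokernel is $\R\oplus\Hom_\HH(E,E^\perp)$. Hence $\tau\sim\underline{\fn}'\oplus\operatorname{coker}\phi_0$, where
\begin{gather*}
\phi_t\colon\mathfrak{sp}(E)\oplus\mathfrak{sp}(E)\to\HH^n\oplus\Hom_\HH(E,\HH^n),\\
\phi_t(Z,Z')=(\pi Z-t\,\mathbf i\,\pi Z',\ \iota Z'-t\,\mathbf i\,\iota Z).
\end{gather*}
Here $T$ acts on the first summand $\HH^n=\fg_l\oplus\R^n$ by conjugation, and $\mathbf i$ denotes left multiplication by the quaternion unit that commutes with $T$. If $\phi_t(Z,Z')=0$ and $q_a\neq0$, then $q_aZ=t\mathbf iq_aZ'$ and $q_aZ'=t\mathbf iq_aZ$. Thus $(1+t^2)q_aZ=0$, and $\phi_t$ is injective for all $t$.

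Give the two summands of the target the complex structures $-\mathbf i$ and $\mathbf i$. Then $\phi_1$ is a complex linear embedding of $\mathfrak{sp}(E)\otimes\C$, whose nonzero weights are $\pm2x_{w(p)}$. Apart from zeros, the weights of the target are $-2x_b$ and $x_b\pm x_{w(p)}$, $b\in P$. So $\underline{\fn}'\oplus\operatorname{coker}\phi_1$ realizes (C3). This proves part (a) of Theorem~\ref{real}.

\subsection{Mixed systems.}\label{mixed}
If $\Delta$ has a $W_H$-invariant polarization $\Lambda$, then $M$ has a $G$-invariant almost complex structure~\cite{GHZ}. Indeed, no root of $\Delta$ is $W_H$-conjugate to its negative, so no irreducible summand of $(\fg/\fh)\otimes\C$ is self-dual. Let $\Lambda^0$ be the set of roots of such a structure.

Suppose that $\xi$ is a complex structure on $\tau\oplus U$ and that $\eta$ is any complex bundle. Choose $\eta'$ such that $\eta\oplus\eta'$ is a product bundle $U'$. Then $\xi\oplus\bar\eta\oplus\eta'$ is a complex structure on $\tau\oplus U\oplus U'$. This operation adds $\bar\eta-\eta$ to the virtual bundle $\xi-U$. The same can be done for a virtual bundle $\eta=\eta_1-\eta_2$, by using $\eta_1\oplus\bar\eta_2$.

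The set $\Lambda^0\setminus\Lambda$ is $W_H$-invariant, so it is the character of a virtual $H$-module. Applying the operation to the associated virtual bundle, we weakly realize $(w\Lambda)$. For (C1) apply it once more, to $L_p\otimes\bigoplus_{b\in I}\C_{x_b}$. This proves part (b), and completes the proof of Theorem~\ref{real}. \qed

\begin{cor}\label{rigid}
The space $G/H$ has a $T$-invariant almost complex structure if and only if it has a $G$-invariant one. If $H$ has no short roots, every $T$-invariant almost complex structure has the same weights as exactly one $G$-invariant structure, and so has the same toric genus.
\end{cor}
\begin{proof}
By Theorem~\ref{ac} the weight system is invariant. The first claim follows from the beginning of this subsection. If $H$ has no short roots, the system is not mixed.
\end{proof}

\section{Some applications}

\subsection{Grassmann manifolds and groups of type $D$ or $E$.}
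Let $M$ be one of the following spaces:
\begin{itemize}
\item $U(n)/(U(n_1)\times\dots\times U(n_k))$ with all $n_i\geq2$;
\item $G/H$ with $G$ of type $D$ or $E$ and $H\neq T$.
\end{itemize}
By Theorem~\ref{class} every admissible system on $M$ is invariant. Hence every $T$-equivariant stable complex structure has the weights of a $G$-invariant almost complex structure and, up to sign, its toric genus. On the Grassmann manifold $G_{n,k}$, $2\leq k\leq n-2$, only the weights of the standard complex structure and of its conjugate occur.

\subsection{Flag manifolds.}

\begin{cor}
Let $m=|R|/2$. The number of weight systems of equivariant stable complex structures on $G/T$ is $2^{m+1}$ in types $D$ and $E$. It is $2^{m+2}$ in types $B_n$ $(n\geq3)$, $F_4$ and $G_2$. For $U(3)/T^3$ it is $148$, and for $U(n)/T^n$, $n\geq4$, it is
\[
2\Big(2^{\binom n2}+n(2^n-2)\,2^{\binom{n-1}2}+n^2(n-1)\,2^{\binom{n-2}2}\Big).
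\]
\end{cor}
\begin{proof}
By Theorem~\ref{real} we have to count admissible systems. Each choice of $R_0$ gives $2^m$ standard systems, and $U(3)/T^3$ was treated in Subsection~\ref{unitary}. The three terms in brackets count the systems~\eqref{formA} with zero, one and two active rows. In each of them we can take $A_{ij}=\pm1$. If the row differences also vanished, then $A_{ij}$ would have the form $y_i-y_j$. This is impossible, since $A_{12}+A_{23}+A_{31}$ is odd. So transposition doubles the count.
\end{proof}

\subsection{Odd-dimensional quadrics and groups of rank two.}

\begin{prop}\label{quad}
On $Q=SO(2n+1)/(SO(2)\times SO(2n-1))$, $n\ge2$, and on every homogeneous space $G_2/H$, each invariant system is realized by a $T$-invariant almost complex structure. Consequently, if $G$ has rank two, every admissible system is realized.
\end{prop}
\begin{proof}
The tangent bundle of $Q$ is $L\otimes(F\otimes\C)$, where $L$ is a line bundle and $F$ is the tautological oriented bundle of rank $2n-1$. Let $v\in\R^{2n+1}$ be a nonzero $T$-fixed vector and $v_F$ its projection to $F$. Let $\omega$ be a $T$-invariant skew form with kernel $\R v$. Using the Hodge star of $F$, put
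\[
s=v_F+\sqrt{-1}\,*(\omega^{n-1}|_F).
\]
Where $v_F=0$, the fiber of $F$ is a hyperplane in the symplectic space $v^\perp$, so the second term is nonzero. Thus $s$ is a nowhere vanishing invariant section of $F\otimes\C$. Conjugating $L\otimes s$ gives a structure with $\Lambda=\{-x_1\}\cup\{x_1\pm x_j:j>1\}$. This structure, the standard one and their conjugates realize all four invariant systems.

For $G_2$, mixed systems occur only when $R_H$ is a pair of short roots. The only other proper closed subsystem with a short root is that of $SO(4)$, for which $-1\in W_H$. So we have $M\times\R^7=E\oplus F$, where $E$ is a complex bundle of rank two and $F\cong\mathfrak{su}(E)$. Up to conjugation of the summands, $\tau$ is the sum of a line bundle and $S^3E\otimes(\det E)^{-1}$. The short weights of the latter are the weights of $E$.

Let $v\in\R^7$ be a nonzero $T$-fixed vector, and let $\mu\colon E\to\mathfrak{su}(E)$ be the quadratic Hopf map. Then $v_F+\sqrt{-1}\,\mu(v_E)$ is a nowhere vanishing section of $F\otimes\C=S^2E\otimes(\det E)^{-1}$. Multiplication by it embeds $E$ in $S^3E\otimes(\det E)^{-1}$. Conjugating the image in each of the four $G_2$-invariant structures gives the four mixed systems.

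In type $B_2$, mixed systems occur only on the quadric with $n=2$. So the last claim follows from Theorem~\ref{real}.
\end{proof}

\begin{rem}
The new structure on $Q$ has $|c_1^{2n-1}|=2(2n-3)^{2n-1}$, while the invariant structures have $|c_1^{2n-1}|=2(2n-1)^{2n-1}$. So the hypothesis on short roots in Corollary~\ref{rigid} cannot be dropped. For $n=2$ one gets $c_1^3=-2$, as for the blow-up of $S^6$ along a two-sphere. Such data are known from the study of circle actions with four fixed points~\cite{Ja}, and we do not claim this case as new.
\end{rem}

\subsection{The homogeneous space $Sp(n)/(U(2)\times Sp(n-2))$.}

\begin{prop}
For $n\geq4$, the invariant system on $Sp(n)/(U(2)\times Sp(n-2))$ with
\[
\Lambda=\{-2x_1,\ -2x_2,\ x_1+x_2\}\cup\{x_i\pm x_j:1\le i\leq2<j\le n\}
\]
is admissible, but it is not realized by any equivariant stable complex structure.
\end{prop}
\begin{proof}
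The system is admissible by Theorem~\ref{class}. Suppose that $\xi$ realizes it. The center of $U(n)$ fixes the Grassmannian $N=U(4)/(U(2)\times U(2))\subset M$ pointwise. Let $\zeta\subset\xi|_N$ be the subbundle on which this circle acts with weight $-2$. It has rank two, with weights $-2x_{w(1)}$ and $-2x_{w(2)}$ at the fixed points.

Let $S$ be the tautological bundle on $N$. Then $\zeta'=\zeta\otimes\det S$ has weights $\pm(x_{w(1)}-x_{w(2)})$. The integral equivariant cohomology of $N$ injects into that of the fixed points. Therefore $c_1(\zeta')=0$ and
\[
\operatorname{ch}\zeta'=2+d+d^2/12,\qquad d=c_1(S)^2-4c_2(S).
\]
In particular $\zeta'$ has structure group $SU(2)$, so it is quaternionic.

The manifold $N$ is a quadric in $\C P^5$. It is spin, has real dimension eight, and has $p_1=2c_1(S)^2$. The classes $c_1(S)^4$, $c_1(S)^2c_2(S)$ and $c_2(S)^2$ evaluate to $2$, $1$ and $1$. So $d^2[N]=10$ and $(p_1d)[N]=-4$. Since $\hat A[N]=0$, the Atiyah--Singer theorem~\cite{AS} shows that the Dirac operator twisted by $\zeta'$ has index
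\[
\frac{10}{12}+\frac{4}{24}=1 .
\]
In dimension eight the half-spin representations are real. The kernel and cokernel of this operator are therefore quaternionic, and its index is even. This is a contradiction.
\end{proof}

\begin{rem}
This system is weakly realized. Cohomological localization, applied to the Chern classes of $\xi-U$, shows that it satisfies all the vanishing and integrality conditions of~\cite[Section 7]{BT1}. So those conditions are not sufficient, even together with the congruences.
\end{rem}

\end{document}
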